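\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\allowdisplaybreaks

\title{Sharp conditions for the asymptotic normality of kernel estimators
of the long run covariance of functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bandwidths for which the kernel estimator of the long run
covariance is asymptotically normal in $L^2$ for every Bernoulli shift with $p$
moments and a given polynomial rate of approximability. With four moments, any
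rate faster than $m^{-1/2}$ suffices for all bandwidths. With $2<p<4$ moments and
sufficiently weak dependence, the exact condition on the bandwidth $h$ is
$N^{4/p-1}=O(h)$. Both facts follow from a Lindeberg type theorem that assumes only
second moments, and whose condition is also necessary for linear processes. The
limit law of the empirical principal components is obtained as a consequence.
\end{abstract}

\noindent{\it Keywords:} functional time series, long run covariance operator,
heavy tails, quadratic forms, empirical eigenvalues and eigenfunctions

\section{Introduction}

Inference about the mean of a stationary vector time series requires an estimate
of its long run covariance matrix, that is, of its spectral density at frequency
zero. The usual estimate is a weighted sum of sample autocovariances, and its
asymptotic normality is a classical subject, see Rosenblatt (1984) and Brillinger
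(2001). The same problem arises when each observation is a curve, as with intraday
prices or daily pollution records. Such data often have heavy tails, so it matters
how many moments a normal approximation really needs.

Let $\{X_i(t)\}_{i\in\Z}$, $t\in[0,1]$, be a stationary functional time series with
long run covariance
\[
C(t,s)=\sum_{\ell\in\Z}\gamma_\ell(t,s),\qquad
\gamma_\ell(t,s)=\mathrm{cov}(X_0(t),X_\ell(s)).
\]
Given $X_1,\dots,X_N$ with sample mean $\bar X_N$, a kernel $K$ and a bandwidth
$h$, the estimator of Horv\'ath et al.\ (2013) is
\[
\hat C_N(t,s)=\frac1N\sum_{i,j=1}^N K\Big(\frac{i-j}{h}\Big)
(X_i(t)-\bar X_N(t))(X_j(s)-\bar X_N(s)).
\]

Panaretos and Tavakoli (2013) proved the asymptotic normality of spectral density
operator estimates under cumulant conditions. Berkes, Horv\'ath and Rice (2016)
proved it for $\hat C_N$ when $X_i$ is a Bernoulli shift that is well approximated
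in $L^4$ by $m$--dependent sequences. Their condition covers approximation errors
$O(m^{-\alpha})$ with $\alpha>4$, and they need either $4+\delta$ moments and
$h=o(N^{\delta/(4+2\delta)})$, or eight moments. The strongest result known to us
is due to van Delft (2020), who extended the scalar theory of Liu and Wu (2010).
It allows every bandwidth with $h\to\infty$ and $h/N\to0$, and it requires four
moments and summable physical dependence coefficients in $L^4$, in the sense of Wu
(2005). In terms of approximation errors this covers $\alpha>1$. For scalar
quadratic forms in linear processes and martingale differences, Bhansali et al.\
(2007) and Giraitis et al.\ (2017) use the observation that moments beyond the
second are needed mainly for the diagonal terms. Our treatment of linear processes
relies on it as well.

In this paper we find the exact relation between moments, dependence and bandwidth
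under which $\hat C_N$ is asymptotically normal. With four moments the critical
exponent is $\alpha=1/2$, and our dependence condition is strictly weaker than that
of van Delft (2020). Four moments are not needed, however. At the usual bandwidths,
three moments suffice for the Bartlett kernel and $10/3$ for the Parzen and
quadratic spectral kernels, and these numbers cannot be lowered. The main tool is
an inequality for bilinear forms in variables that each depend on few innovations,
wherever these innovations are located in time.

Section \ref{s:main} contains the assumptions and main results, followed by their
consequences for bandwidth selection. Principal components are treated in Section
\ref{s:pca}, and all proofs are in Section \ref{s:proofs}.

\section{Assumptions and main results}\label{s:main}

Let $H=L^2[0,1]$, identify $H\otimes H$ with $L^2([0,1]^2)$ through
$(x\otimes y)(t,s)=x(t)y(s)$, and write $\|\cdot\|$ for either norm. For a random
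element $Y$ put $\|Y\|_p=(E\|Y\|^p)^{1/p}$. Any separable Hilbert space could
replace $H$. We always assume that
\begin{equation}\label{shift}
X_i=g((\eps_{i+j})_{j\in\Z})\quad\text{with a measurable $H$--valued $g$ and iid
innovations $\eps_j$.}
\end{equation}
The shift is \emph{causal} if $X_0$ depends only on $\eps_j$, $j\le0$. The standing
assumptions on the kernel and the bandwidth are
\begin{gather}
K\text{ is even, integrable, of bounded variation, continuous at }0,\text{ and }
K(0)=1,\label{kernel}\\
h=h(N)\to\infty\quad\text{and}\quad h/N\to0.\label{band}
\end{gather}
Condition \eqref{kernel} admits all kernels of Berkes et al.\ (2016), and also the
quadratic spectral kernel. Put $\kappa=\int_{-\infty}^\infty K^2(u)du$.

We measure dependence by
\[
d_p(m)=\inf\{\|X_0-Y\|_p:\ Y\text{ is a function of at most $m$ of the }\eps_j\},
\]
and for $p\ge2$, $\alpha>0$ we consider the condition
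\begin{equation}\label{dep}
E\|X_0\|^p<\infty\quad\text{and}\quad\sum_{m\ge1}m^{\alpha-1}d_p(m)<\infty .
\end{equation}
For a causal shift, the coefficients of H\"ormann and Kokoszka (2010) and Berkes et
al.\ (2016) are $c_p(m)=\|X_0-X_{0,m}\|_p$, where $X_{0,m}$ is obtained from $X_0$
by replacing $\eps_j$, $j\le-m$, with independent copies. Conditioning on the
original innovations gives $\|X_0-E(X_0|\eps_{1-m},\dots,\eps_0)\|_p\le c_p(m)$, so
$d_p(m)\le c_p(m)$. Thus the series in \eqref{dep} converges if
$c_p(m)=O(m^{-\alpha'})$ for some $\alpha'>\alpha$.

Let $Z_N=\hat C_N-E\hat C_N$, and let $\Gamma$ be a centered Gaussian element of
$H\otimes H$ with
\begin{equation}\label{cov}
E\Gamma(t,s)\Gamma(t',s')=\kappa\,[C(t,t')C(s,s')+C(t,s')C(s,t')].
\end{equation}
(The arXiv version of Berkes et al.\ (2016) has $C(t,s)C(t',s')$ as one of the two
products. The form \eqref{cov} is the one compatible with the symmetry of
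$\hat C_N$.) The conclusion we study is
\begin{equation}\label{clt}
E\|(N/h)^{1/2}Z_N-\Gamma_N\|\to0\quad\text{for suitable copies $\Gamma_N$ of }
\Gamma ,
\end{equation}
where the probability space is enlarged by an independent uniform variable if
necessary. Equivalently, $\W((N/h)^{1/2}Z_N,\Gamma)\to0$, where $\W$ is the
Wasserstein distance of order one between the laws. This amounts to convergence in
distribution together with uniform integrability of the norms (Villani (2009),
Theorem 6.9).

\begin{theorem}\label{t:sharp}
Assume \eqref{kernel} and \eqref{band}. Let $2\le p\le4$ and $\alpha>0$, and consider
the condition
\begin{equation}\label{threshold}
N^{4-p}=O(h^{\theta}),\qquad\text{where }\ \theta=\min\{p,\ 4-p+2p(2\alpha-1)\}.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{threshold} holds, then \eqref{clt} holds for every sequence
satisfying \eqref{shift} and \eqref{dep}.
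\item[(ii)] If \eqref{threshold} fails, then there is a causal shift with
$E\|X_0\|^p<\infty$, $\sum m^{\alpha-1}c_p(m)<\infty$ and
$\sum\|\gamma_\ell\|<\infty$ for which $(N/h)^{1/2}(\hat C_N-b_N)$ is not tight,
whatever the nonrandom centering $b_N$.
\end{itemize}
\end{theorem}

For $p=4$, condition \eqref{threshold} says that $\alpha\ge1/2$ and does not restrict
$h$. For $p<4$ and $\alpha\ge1-1/p$ it says that $N^{4/p-1}=O(h)$. For $p<4$ the
required bandwidth grows as $\alpha$ decreases from $1-1/p$ to $1/2$, where no
bandwidth is left. More than four moments do not lower the exponent $1/2$: the
Gaussian sequence $\sum_{j\ge0}(j+1)^{-1}\eps_{i-j}$ has $c_p(m)=O(m^{-1/2})$ for
every $p$, and its long run variance is infinite.

\begin{remark}\label{r:vd}
Let $\delta_p(j)=\|X_0-E(X_0|\eps_i,i\ne j)\|_p$. The assumption of van Delft (2020)
is $\sum_j\delta_4(j)<\infty$. By Lemma \ref{l:phys} below it implies \eqref{dep}
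with $p=4$ and $\alpha=1/2$. The converse is false. For random signs $\eps_j$ and
$X_0(t)=\sum_{r\ge0}2^{-3r/4}\prod_{0\le j<2^r}\eps_{-j}$ we have
$d_4(m)=O(m^{-3/4})$, whereas $\delta_4(-j)\ge\delta_2(-j)\ge(2j)^{-3/4}$ for
$j\ge1$. When $p=4$, condition \eqref{kernel} can also be relaxed, see Remark
\ref{r:kernel}.
\end{remark}

Part (i) is a consequence of a result that assumes no moment beyond the second.
Suppose that
\begin{equation}\label{atoms}
X_0=EX_0+\sum_{r}U^{(r)}_0\quad\text{with}\quad
\Theta=\sum_r m_r^{1/2}\|U_0^{(r)}\|_2<\infty,
\end{equation}
where $U_0^{(r)}$ is a centered function of at most $m_r$ innovations. The proof of
Theorem \ref{t:sharp} shows that \eqref{dep} with $p=2$ and $\alpha=1/2$ implies
\eqref{atoms}. Define
\[
\tau_N(Y,m)=\inf_{Y=Y'+Y''}
\Big\{\min(1,m/h)^{1/4}\|Y'\|_4+(N/h)^{1/4}\|Y''\|_2\Big\}.
\]

\begin{theorem}\label{t:lind}
If \eqref{shift}--\eqref{band} and \eqref{atoms} hold, and
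\begin{equation}\label{lind}
\sum_r m_r^{1/2}\,\tau_N(U_0^{(r)},m_r)\to0\quad\text{as }N\to\infty,
\end{equation}
then $\sum\|\gamma_\ell\|<\infty$ and \eqref{clt} holds.
\end{theorem}

The sum in \eqref{lind} is nonincreasing in $h$. By truncation and dominated
convergence it tends to zero when $h/N$ is held fixed. A diagonal argument therefore
shows that every sequence satisfying \eqref{atoms} has a threshold $h_0(N)=o(N)$ such
that \eqref{clt} holds whenever $h_0\le h=o(N)$. For linear processes we can identify
all admissible bandwidths.

\begin{theorem}\label{t:linear}
Assume \eqref{kernel} and \eqref{band}. Let $X_i=\mu+\sum_{j\in\Z}\Psi_j\eps_{i-j}$,
where the $\eps_j$ are iid in $H$ with $E\eps_0=0$ and $E\|\eps_0\|^2<\infty$, and the
$\Psi_j$ are linear operators with $\sum\|\Psi_j\|_{\rm op}<\infty$. Then
\begin{equation}\label{lind-lin}
E\min\big\{\|\eps_0\|^4/h,\ (N/h)^{1/2}\|\eps_0\|^2\big\}\to0
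\end{equation}
implies \eqref{clt}. If $\Psi=\sum\Psi_j$ has a bounded inverse, then
\eqref{lind-lin} is also necessary for \eqref{clt}.
\end{theorem}

The equivalence applies to iid curves and to autoregressions
$X_i=RX_{i-1}+\eps_i$ with $\|R\|_{\rm op}<1$. For an individual nonlinear sequence
we claim only the sufficiency of \eqref{lind}. We also do not treat nonzero
frequencies or operator valued weights, which van Delft (2020) allows.

\subsection{Bias and the choice of the bandwidth}

To center the estimator at $C$ we use the conditions of Parzen (1957): for some $q>0$,
\begin{equation}\label{parzen}
K_q=\lim_{u\to0}\frac{K(u)-1}{|u|^q}\ \text{ exists and is finite, and }\quad
\sum_\ell|\ell|^q\|\gamma_\ell\|<\infty.
\end{equation}
Put $F=K_q\sum_\ell|\ell|^q\gamma_\ell$.

\begin{theorem}\label{t:bias}
Under the conditions of Theorem \ref{t:sharp}(i) or Theorem \ref{t:lind}, if
\eqref{parzen} holds and $(N/h^{1+2q})^{1/2}\to a<\infty$, then
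$(N/h)^{1/2}(\hat C_N-C)$ converges in distribution to $\Gamma+aF$.
\end{theorem}

Bias and standard deviation are balanced when $h\asymp N^{1/(1+2q)}$. For this choice
and $\alpha\ge1-1/p$, condition \eqref{threshold} becomes
\[
p\ge\frac{2+4q}{1+q}.
\]
This is $p\ge3$ for the Bartlett kernel ($q=1$) and $p\ge10/3$ for the Parzen and
quadratic spectral kernels ($q=2$). For smaller $p$, Theorem \ref{t:sharp}(ii) shows
that even the rate $(h/N)^{1/2}$ can fail.

\section{Application to functional principal components}\label{s:pca}

Let $(\lambda_k,v_k)_{k\ge1}$ be a complete orthonormal system of eigenpairs of the
operator with kernel $C$. Suppose that its $d$ largest eigenvalues
$\lambda_1>\dots>\lambda_d$ are simple and positive. Let
$\hat\lambda_1\ge\dots\ge\hat\lambda_d$ be the largest eigenvalues of $\hat C_N$, with
unit eigenfunctions $\hat v_\ell$ satisfying $\la\hat v_\ell,v_\ell\ra\ge0$. Dauxois et
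al.\ (1982) found the limit law of the corresponding quantities for the sample
covariance of iid curves, and Berkes et al.\ (2016) considered $\hat C_N$. The same
perturbation argument now applies under the weaker assumptions of Section
\ref{s:main}. Put $F_{\ell k}=\la F,v_\ell\otimes v_k\ra$.

\begin{theorem}\label{t:pca}
Under the conditions of Theorem \ref{t:bias}, jointly for $1\le\ell\le d$,
\begin{align*}
(N/h)^{1/2}(\hat\lambda_\ell-\lambda_\ell)&\stackrel{\mathcal D}{\to}
(2\kappa)^{1/2}\lambda_\ell\,\mathcal N_{\ell\ell}+aF_{\ell\ell},\\
(N/h)^{1/2}(\hat v_\ell-v_\ell)&\stackrel{\mathcal D}{\to}
\sum_{k\ne\ell}\frac{(\kappa\lambda_\ell\lambda_k)^{1/2}\mathcal N_{\ell k}
+aF_{\ell k}}{\lambda_\ell-\lambda_k}\,v_k,
\end{align*}
where the $\mathcal N_{\ell k}$, $\ell\le k$, are independent standard normal variables
and $\mathcal N_{k\ell}=\mathcal N_{\ell k}$.
\end{theorem}

The eigenvalues are thus asymptotically independent of each other and of the
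eigenfunctions. Two different eigenfunctions are not asymptotically independent, since
their limits share the variable $\mathcal N_{\ell k}$.

\section{Proofs of Theorems \ref{t:sharp}--\ref{t:pca}}\label{s:proofs}

The key estimate is Lemma \ref{l:key} in Subsection \ref{ss:ineq}. In Subsection
\ref{ss:approx} it is used to replace $X$ by a finitely dependent sequence with
finitely many values, for which Subsection \ref{ss:normal} gives the normal limit. The
theorems are deduced in Subsections \ref{ss:thms} and \ref{ss:pca}.

We assume without loss of generality that $EX_0=0$ and $1\le h\le N$. Unless stated
otherwise, $\lesssim$ hides a constant that depends only on $K$ and on the exponents
involved. Put $w_{ij}=K((i-j)/h)$ if $1\le i,j\le N$ and $w_{ij}=0$ otherwise, and
\[
Q(U,V)=\sum_{i,j}w_{ij}U_i\otimes V_j,\qquad Q^\circ(U,V)=Q(U,V)-EQ(U,V).
\]
By \eqref{kernel}, $\sum_\ell|K(\ell/h)|\lesssim h$. Let $\F_l=\sigma(\eps_j,j\le l)$
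and $P_l=E(\cdot|\F_l)-E(\cdot|\F_{l-1})$. Note that $P_lY=0$ if $Y$ is a function of
the innovations other than $\eps_l$.

Besides Doob's inequality we use two standard facts. First, for Hilbert space valued
martingale differences $u_l$ and $1<q<\infty$,
\begin{equation}\label{burk}
\Big\|\sum_lu_l\Big\|_q\asymp\Big\|\Big(\sum_l\|u_l\|^2\Big)^{1/2}\Big\|_q
\end{equation}
(Burkholder). For $q=1$ the upper bound remains true (Davis, see Marinelli and
R\"ockner (2016)), and so does the lower bound if the $u_l$ are independent
(Marcinkiewicz and Zygmund). Second, for random variables $f_a\ge0$ and $1<q<\infty$,
\begin{equation}\label{fs}
\Big\|\Big(\sum_a\sup_l\{E(f_a|\F_l)\}^2\Big)^{1/2}\Big\|_q\lesssim
\Big\|\Big(\sum_af_a^2\Big)^{1/2}\Big\|_q .
\end{equation}
This is the Fefferman--Stein form of Doob's inequality, see Hyt\"onen et al.\ (2016),
Section 3.2.

\subsection{Inequalities for functions of finitely many innovations}\label{ss:ineq}

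We say that $U=\{U_i\}$ has \emph{order $m$} if $U_i=f(\eps_{i+a},a\in A)$ for a set
$A\subset\Z$ with $|A|\le m$, and $EU_0=0$. The set $A$ need not be an interval. Each
innovation enters at most $m$ of the $U_i$. Families with this property are called
read--$m$ families, and sums over them are known to behave like sums of independent
variables up to a factor depending on $m$, see Finner (1992) and Gavinsky et al.\
(2015). We need the following moment version of that principle.

\begin{lemma}\label{l:read}
Let $1<q<\infty$, and let $Y_t\in L^q$, $t\in T$, be finitely many Hilbert space valued
functions of finitely many innovations. If $T_l\subset T$ and $|T_l|\le m$ for all $l$,
then
\[
\Big\|\sum_l\sum_{t\in T_l}P_lY_t\Big\|_q\lesssim
m^{1/2}\Big\|\Big(\sum_t\|Y_t\|^2\Big)^{1/2}\Big\|_q .
\]
\end{lemma}

\begin{proof}
Regard $Y=(Y_t)_{t\in T}$ as one element of a Hilbert direct sum. By the
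Cauchy--Schwarz inequality, $\|\sum_{t\in T_l}P_lY_t\|^2\le m\|P_lY\|^2$. Apply the
upper bound in \eqref{burk} to the left side of the claim and the lower bound to
$Y-EY$.
\end{proof}

Let $\bar h=\lceil h\rceil$, $n=\lceil N/\bar h\rceil\le2N/h$, and
$I_b=\{b\bar h+1,\dots,(b+1)\bar h\}$. For $0\le b<n$ put
\[
\sigma_b(U)=\Big(\sum_{i\in I_b}\|U_i\|^2\Big)^{1/2},\qquad
\mu_b(U)=\max_{J}\Big\|\sum_{i\in J}U_i\Big\|,
\]
where $J$ runs over the subintervals of $I_b$. For other $b$ set both equal to zero.

\begin{lemma}\label{l:max}
If $U$ has order $m$ and $U_0\in L^p$, $p\in\{2,4\}$, then
$\|\mu_0(U)\|_p\lesssim m^{1/2}\|\sigma_0(U)\|_p$. Moreover,
\begin{equation}\label{sigma}
\|\sigma_0(U)\|_2\lesssim h^{1/2}\|U_0\|_2,\qquad
\|\sigma_0(U)\|_4\lesssim h^{1/2}\big\{\|U_0\|_2+\min(1,m/h)^{1/4}\|U_0\|_4\big\}.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in A$ let $M^a=\sum_{i\in I_0}P_{i+a}U_i$. Since $U_i=\sum_{a\in A}P_{i+a}U_i$,
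we have $\sum_{i=1}^kU_i=\sum_{a\in A}E(M^a|\F_{k+a})$ for $k\in I_0$. Hence
\[
\mu_0(U)\le2m^{1/2}\Big(\sum_{a\in A}\sup_l\|E(M^a|\F_l)\|^2\Big)^{1/2},
\]
and \eqref{fs} gives $\|\mu_0(U)\|_p\lesssim m^{1/2}\|(\sum_a\|M^a\|^2)^{1/2}\|_p$. For
every $l$ we have $\sum_a\|P_lM^a\|^2=\sum_{i\in I_0}\|P_lU_i\|^2$. So the centered
vectors $(M^a)_{a\in A}$ and $(U_i)_{i\in I_0}$ have the same square function, and the
first claim follows from \eqref{burk}.

The first bound in \eqref{sigma} is clear. Lemma \ref{l:read} with $q=2$,
$Y_i=\|U_i\|^2$ and $T_l=(l-A)\cap I_0$ gives
$\|\sigma_0^2-E\sigma_0^2\|_2\lesssim(mh)^{1/2}\|U_0\|_4^2$. The triangle inequality
bounds the same quantity by a multiple of $h\|U_0\|_4^2$. Since
$E\sigma_0^2=\bar h\|U_0\|_2^2$, the second bound follows.
\end{proof}

For $U$ of order $m$ define
\[
\nu_N(U)=m^{1/2}\{\|U_0\|_2+\tau_N(U_0,m)\}.
\]

\begin{lemma}\label{l:key}
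If $U$ and $V$ are square integrable and have orders $m$ and $m'$, then
\[
E\|Q^\circ(U,V)\|\lesssim(Nh)^{1/2}\nu_N(U)\nu_N(V).
\]
\end{lemma}

\begin{proof}
Let $A$ and $B$ be the index sets of $U$ and $V$. We use summation by parts in the
following form: for real $z_i$ and an interval $J$,
\begin{equation}\label{abel}
\Big\|\sum_{i\in J}z_ix_i\Big\|\le\Big(\max_J|z_i|+\sum_{i,i+1\in J}|z_{i+1}-z_i|\Big)
\max_{J'}\Big\|\sum_{i\in J'}x_i\Big\|,
\end{equation}
where $J'$ runs over the subintervals of $J$.

\emph{Step 1: at least one factor is in $L^4$.} Let $U_0\in L^p$ and $V_0\in L^{p'}$,
where $p,p'\in\{2,4\}$ and $1/q=1/p+1/p'<1$. Put $Y_j=\sum_iw_{ij}U_i$ and
$Y_i^*=\sum_jw_{ij}V_j$. The variable $P_l(U_i\otimes V_j)$ vanishes unless $i\in l-A$
or $j\in l-B$. By inclusion and exclusion,
\[
P_lQ(U,V)=\sum_{j\in l-B}P_l(Y_j\otimes V_j)+\sum_{i\in l-A}P_l(U_i\otimes Y_i^*)
-\sum_{i\in l-A}\sum_{j\in l-B}P_l(w_{ij}U_i\otimes V_j).
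\]
Summing over $l$ and applying Lemma \ref{l:read} three times, we obtain
\begin{align}
\|Q^\circ(U,V)\|_q\lesssim{}&
\sqrt{m'}\Big\|\Big(\sum_j\|Y_j\|^2\|V_j\|^2\Big)^{1/2}\Big\|_q
+\sqrt m\Big\|\Big(\sum_i\|U_i\|^2\|Y_i^*\|^2\Big)^{1/2}\Big\|_q\notag\\
&+\sqrt{mm'}\Big\|\Big(\sum_{i,j}w_{ij}^2\|U_i\|^2\|V_j\|^2\Big)^{1/2}\Big\|_q.
\label{three}
\end{align}
For $d\in\Z$ let $k_d$ be the supremum of $|K|$ plus the variation of $K$ on
$[(d-1)\bar h/h,(d+1)\bar h/h]$. This interval has length at least $2$, so $k_d$ is at
most the integral of $|K|$ over it plus twice the variation. Hence
$\sum_dk_d\lesssim1$. If $j\in I_b$, then $|w_{ij}|\le k_d$ for $i\in I_{b+d}$, and
$\|Y_j\|\le\sum_dk_d\,\mu_{b+d}(U)$ by \eqref{abel}. Write
$|x|_4=(\sum_bx_b^4)^{1/4}$. The Cauchy--Schwarz and Minkowski inequalities give
\[
\sum_j\|Y_j\|^2\|V_j\|^2\lesssim|\mu(U)|_4^2\,|\sigma(V)|_4^2,\qquad
\sum_{i,j}w_{ij}^2\|U_i\|^2\|V_j\|^2\lesssim|\sigma(U)|_4^2\,|\sigma(V)|_4^2,
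\]
and the middle term of \eqref{three} is symmetric to the first. If $x_0,\dots,x_{n-1}$
are identically distributed and $p\le4$, then $E|x|_4^p\le nE|x_0|^p$. So H\"older's
inequality and Lemma \ref{l:max} yield
\[
\|Q^\circ(U,V)\|_q\lesssim\sqrt{mm'}\;n^{1/p}\|\sigma_0(U)\|_p\;
n^{1/p'}\|\sigma_0(V)\|_{p'}.
\]
By \eqref{sigma} it follows that
\begin{equation}\label{mixed}
E\|Q^\circ(U,V)\|\lesssim(Nh)^{1/2}L_p(U)L_{p'}(V),
\end{equation}
where
\[
L_2(U)=m^{1/2}(N/h)^{1/4}\|U_0\|_2,\qquad
L_4(U)=m^{1/2}\{\|U_0\|_2+\min(1,m/h)^{1/4}\|U_0\|_4\}.
\]

\emph{Step 2: \eqref{mixed} also holds for $p=p'=2$.} Fix $a\in A$ and $b\in B$. Then
$u_l=P_lU_{l-a}$ and $v_k=P_kV_{k-b}$ are stationary martingale differences. Consider
\[
S^{a,b}=\sum_{l,k}w_{l-a,k-b}\,u_l\otimes v_k ,
\]
in which $l$ and $k$ each range over an interval of length $N$. The terms with $l=k$
contribute at most $N\|u_0\|_2\|v_0\|_2$, up to a constant, to $E\|S^{a,b}\|$. The terms
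with $l<k$ form a martingale in $k$. By Davis' inequality, \eqref{abel}, the
Cauchy--Schwarz inequality and Doob's inequality, its expected norm is
\[
\lesssim E\Big[\max_{J'}\Big\|\sum_{l\in J'}u_l\Big\|
\Big(\sum_k\|v_k\|^2\Big)^{1/2}\Big]\lesssim N\|u_0\|_2\|v_0\|_2 .
\]
The terms with $l>k$ are symmetric. Now $Q(U,V)=\sum_{a,b}S^{a,b}$, and by orthogonality
\begin{equation}\label{hannan}
\sum_{a\in A}\|P_aU_0\|_2\le m^{1/2}\|U_0\|_2 .
\end{equation}
Hence $E\|Q(U,V)\|\lesssim N\sqrt{mm'}\|U_0\|_2\|V_0\|_2=(Nh)^{1/2}L_2(U)L_2(V)$.

\emph{Step 3.} Take a splitting $U_0=Y'+Y''$, condition both parts on
$(\eps_a,a\in A)$ and center them. This at most doubles their norms and gives
$U=U'+U''$ with $U'$ and $U''$ of order $m$. Since
$\|U_0'\|_2\le\|U_0\|_2+\|U_0''\|_2$, the infimum of $L_4(U')+L_2(U'')$ over such
splittings is $\lesssim\nu_N(U)$. Split $V$ in the same way and apply \eqref{mixed} to
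the four resulting terms.
\end{proof}

\subsection{Approximation with finitely valued sequences}\label{ss:approx}

Under \eqref{atoms}, let $U^{(r)}$ be the sequence of order $m_r$ generated by
$U_0^{(r)}$. By \eqref{hannan} we have $\sum_l\|P_lX_0\|_2\le\Theta$, which is the
condition of Hannan (1973). Put $D=\sum_iP_0X_i$, so that $\|D\|_2\le\Theta$.

\begin{lemma}\label{l:basic}
If \eqref{atoms} holds, then $\sum\|\gamma_\ell\|\le\Theta^2$, $C=E(D\otimes D)$, and
\begin{equation}\label{mean}
E\|N\hat C_N-Q(X,X)\|\lesssim\Theta^2h .
\end{equation}
If $D'$ and $\Gamma'$ belong to another such sequence on the same probability space,
then
\begin{equation}\label{gauss}
\W(\Gamma,\Gamma')\lesssim(\|D\|_2+\|D'\|_2)\|D-D'\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
By orthogonality and stationarity,
$\gamma_\ell=\sum_lE(P_0X_{-l}\otimes P_0X_{\ell-l})$, which gives the first two claims.
Writing $X_j=\sum_aP_{j+a}X_j$, we also get
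$\|\sum_jz_jX_j\|_2\le\Theta(\sum_jz_j^2)^{1/2}$ for real $z_j$. With
$S=\sum_j(\sum_iw_{ij})X_j$ we have
\begin{equation}\label{center}
N\hat C_N-Q(X,X)=-\bar X_N\otimes S-S\otimes\bar X_N
+\Big(\sum_{i,j}w_{ij}\Big)\bar X_N\otimes\bar X_N .
\end{equation}
Here $\|\bar X_N\|_2\le\Theta N^{-1/2}$, $\|S\|_2\lesssim\Theta hN^{1/2}$ and
$|\sum w_{ij}|\lesssim Nh$, so \eqref{mean} follows.

Let $\{\psi_k\}$ be an orthonormal basis of the subspace of $L^2(\Omega)$ spanned by the
coordinates of $D$ and $D'$. Put $x_k=E(\psi_kD)$ and $x_k'=E(\psi_kD')$. Then
$C=\sum x_k\otimes x_k$, $\sum\|x_k\|^2=\|D\|_2^2$ and
$\sum\|x_k-x_k'\|^2=\|D-D'\|_2^2$. For iid standard normal $\zeta_{kl}$, the series
$(\kappa/2)^{1/2}\sum_{k,l}(\zeta_{kl}+\zeta_{lk})x_k\otimes x_l$ converges in $L^2$ and
has covariance \eqref{cov}. Using the same $\zeta_{kl}$ for $\Gamma'$ gives
\eqref{gauss}.
\end{proof}

\begin{lemma}\label{l:approx}
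Assume \eqref{atoms} and \eqref{lind}, and let $0<\eta<1$. There is a sequence
$\tilde X$ of finite order, taking finitely many values, whose Gaussian element
$\tilde\Gamma$ from \eqref{cov} satisfies
\[
\limsup_{N\to\infty}(Nh)^{-1/2}E\|Q^\circ(X,X)-Q^\circ(\tilde X,\tilde X)\|
+\W(\Gamma,\tilde\Gamma)\lesssim(\Theta+1)\eta .
\]
\end{lemma}

\begin{proof}
Choose centered simple functions $\tilde U_0^{(r)}$ of the same innovations as
$U_0^{(r)}$, all but finitely many equal to zero, such that
$\sum_rm_r^{1/2}\|U_0^{(r)}-\tilde U_0^{(r)}\|_2<\eta$. Let
$\tilde X=\sum_r\tilde U^{(r)}$. The functional $\tau_N(\cdot,m)$ is subadditive, and
$\tau_N(\tilde U_0^{(r)},m_r)\le(m_r/h)^{1/4}\|\tilde U_0^{(r)}\|_4\to0$. So by
\eqref{lind} the upper limits of
\[
\sum_r\nu_N(U^{(r)}-\tilde U^{(r)}),\qquad\sum_r\nu_N(U^{(r)}),\qquad
\sum_r\nu_N(\tilde U^{(r)})
\]
are at most $\eta$, $\Theta$ and $\Theta+1$, respectively. Write
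\[
Q^\circ(X,X)-Q^\circ(\tilde X,\tilde X)
=Q^\circ(X-\tilde X,X)+Q^\circ(\tilde X,X-\tilde X).
\]
The series defining $X$ converges in $L^2$, so both terms expand into double series that
converge in $L^1$. Apply Lemma \ref{l:key} to each summand. The bound for
$\W(\Gamma,\tilde\Gamma)$ follows from \eqref{gauss}, since $\|D-\tilde D\|_2\le\eta$.
\end{proof}

\subsection{Normal approximation for finitely valued sequences}\label{ss:normal}

The next lemma uses the classical method of cumulants, as in Brillinger (2001).

\begin{lemma}\label{l:normal}
If $X$ has finite order and takes finitely many values, then
$\W((Nh)^{-1/2}Q^\circ(X,X),\Gamma)\to0$.
\end{lemma}

\begin{proof}
Constants here may depend on $X$, and on $f$ and $k$ below. Let $M$ be the diameter of
the index set of $X$. Fix $f\in H\otimes H$ and put $\xi_{ij}=\la X_i\otimes X_j,f\ra$.
The $k$th cumulant of $\la Q(X,X),f\ra$ is
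\[
\sum_{i_1,j_1,\dots,i_k,j_k}w_{i_1j_1}\cdots w_{i_kj_k}\,
\mathrm{cum}(\xi_{i_1j_1},\dots,\xi_{i_kj_k}).
\]
Arrange the $2k$ indices in increasing order and cut them into clusters at the gaps that
exceed $M$. Different clusters involve disjoint sets of innovations. The joint cumulant
is bounded. It vanishes if some cluster consists of one index, because $EX_0=0$. It also
vanishes if the graph on the clusters with edges $(i_t,j_t)$ is disconnected. In the
remaining terms there are at most $k$ clusters, and there are $O(1)$ possibilities for
the partition into clusters and the offsets within them. We sum over the positions of
the clusters along a spanning tree. The root contributes a factor $N$, and each edge
contributes $O(h)$. So the cumulant is $O(Nh^{k-1})$, which is $o((Nh)^{k/2})$ for
$k\ge3$.

For $k=2$, the covariance of $X_i(t)X_j(s)$ and $X_{i'}(t')X_{j'}(s')$ equals
\[
\gamma_{i'-i}(t,t')\gamma_{j'-j}(s,s')+\gamma_{j'-i}(t,s')\gamma_{i'-j}(s,t')
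\]
plus a fourth order cumulant. That cumulant vanishes unless the four indices form one
cluster, so it contributes $O(N)$ in total. Only finitely many $\gamma_u$ are nonzero.
For fixed $u$ and $v$, bounded variation of $K$ gives
\[
\frac1{Nh}\sum_{i,j}w_{ij}w_{i+u,j+v}
=\frac1h\sum_{|\ell|<N}\Big(1-\frac{|\ell|}N\Big)K^2(\ell/h)+o(1)\to\kappa .
\]
Since $w_{ij}=w_{ji}$, the normalized covariance converges to \eqref{cov}. All variables
lie in one finite dimensional space, so we have convergence in distribution. The second
moments are bounded, so we also have convergence in $\W$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:sharp}--\ref{t:bias}}\label{ss:thms}

\begin{proof}[Proof of Theorem \ref{t:lind}]
By \eqref{mean}, $E\|(N/h)^{1/2}Z_N-(Nh)^{-1/2}Q^\circ(X,X)\|=O((h/N)^{1/2})$. Lemmas
\ref{l:approx} and \ref{l:normal} then give
$\limsup_N\W((N/h)^{1/2}Z_N,\Gamma)\lesssim(\Theta+1)\eta$ for every $0<\eta<1$.
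\end{proof}

For Theorem \ref{t:sharp} put
\[
\beta=\min\{\alpha-1/2,\ 1/2-1/p\},\qquad\rho_N=(N/h)^{1/p-1/4}h^{-\beta}.
\]
Then $\rho_N^{4p}=N^{4-p}h^{-\theta}$, so \eqref{threshold} says that $\rho_N$ is
bounded.

\begin{proof}[Proof of Theorem \ref{t:sharp}(i)]
Boundedness of $\rho_N$ forces $\beta\ge0$, and so $\alpha\ge1/2$. For $r\ge0$ choose a
function $Y_r$ of at most $2^r$ innovations with
$\|X_0-Y_r\|_p\le d_p(2^r)+2^{-r(\alpha+1)}$, and let $Y_{-1}=0$. Put
$U_0^{(r)}=Y_r-Y_{r-1}-E(Y_r-Y_{r-1})$ and $m_r=2^{r+1}$. As $d_p$ is nonincreasing,
\eqref{dep} gives
\begin{equation}\label{summ}
\sum_rm_r^\alpha\|U_0^{(r)}\|_p<\infty .
\end{equation}
In particular \eqref{atoms} holds.

If $\|Y\|_p=1$ and $T>0$, then $\|Y1\{\|Y\|\le T\}\|_4\le T^{1-p/4}$ and
$\|Y1\{\|Y\|>T\}\|_2\le T^{1-p/2}$. We take $T^p=(N/h)/\min(1,m/h)$. By homogeneity, for
every $Y\in L^p$,
\[
\tau_N(Y,m)\le2\min(1,m/h)^{1/2-1/p}(N/h)^{1/p-1/4}\|Y\|_p\le2\rho_Nm^\beta\|Y\|_p .
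\]
Since $1/2+\beta\le\alpha$, the series in \eqref{lind} is dominated by a constant
multiple of the series in \eqref{summ}. For fixed $Y$, $m$ and $T$ we also have
\[
\tau_N(Y,m)\le(m/h)^{1/4}T+2\rho_Nm^\beta\|Y1\{\|Y\|>T\}\|_p ,
\]
so each term in \eqref{lind} tends to zero. Dominated convergence gives \eqref{lind},
and Theorem \ref{t:lind} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(ii)]
We construct a real valued sequence and regard its values as constant functions. Choose
$N_1<N_2<\cdots$ such that, with $h_k=h(N_k)\ge1$, both $\rho_{N_k}\ge2^k$ and
$(N_k/h_k)^{1/4}\ge2^k$. Fix $0<c\le1$ with $K\ge1/2$ on $[-c,c]$. Put
\[
m_k=\begin{cases}1,&\alpha\ge1-1/p,\\ \lceil ch_k\rceil,&\alpha<1-1/p,\end{cases}
\qquad a_k=\frac{k(N_kh_k)^{1/4}}{m_k}.
\]
Let the $\eta_{j,k}$ be independent, equal to $1$ and to $-1$ with probability
$1/(2N_k)$ each, and zero otherwise. Take $\eps_j=(\eta_{j,k})_{k\ge1}$ and
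\[
X_i=\sum_{k\ge1}V_i^{(k)},\qquad V_i^{(k)}=a_k\sum_{j=0}^{m_k-1}\eta_{i-j,k}.
\]

\emph{The sequence satisfies the assumptions.} The variable $S=V_0^{(k)}/a_k$ is an
integer, so $E|S|^p\le ES^4\le4m_k/N_k$. In both cases of the definition of $m_k$ this
gives
\[
m_k^\alpha\|V_0^{(k)}\|_p\lesssim k\,N_k^{1/4-1/p}h_k^{1/4}m_k^{\alpha-1+1/p}
\lesssim k/\rho_{N_k}\le k2^{-k}.
\]
Hence $X_0\in L^p$. Since $c_p(m)\le2\sum_{k:m_k>m}\|V_0^{(k)}\|_p$, we also get
$\sum m^{\alpha-1}c_p(m)<\infty$. Moreover
$m_k^{1/2}\|V_0^{(k)}\|_2=k(h_k/N_k)^{1/4}\le k2^{-k}$. So \eqref{atoms} holds, and
$\sum\|\gamma_\ell\|<\infty$ by Lemma \ref{l:basic}.

\emph{Tightness fails.} Fix a large $k$ and write $N,h,m,a$ for $N_k,h_k,m_k,a_k$. Let
$G(x)$ be the value of $(N/h)^{1/2}\hat C_N$ computed from the data $x\in\mathbb R^N$.
This is a quadratic form in $x$. For $1\le j\le N-m+1$ let $y_j$ be $a$ times the
indicator of $\{j,\dots,j+m-1\}$. All weights within this interval are at least $1/2$.
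By \eqref{center}, subtracting the sample mean changes $Q(y_j,y_j)$ by $O(a^2m^2h/N)$.
Therefore
\[
G(y_j)\ge(Nh)^{-1/2}a^2m^2\{1/2-O(h/N)\}\ge k^2/4 .
\]
For every $x$ we have $G(x+y_j)+G(x-y_j)-2G(x)=2G(y_j)$. So for any real $z$, at least
one of $G(x)$, $G(x+y_j)$ and $G(x-y_j)$ is at distance $k^2/8$ or more from $z$.

Condition on the components other than the $k$th, and let $x$ be their sum at times
$1,\dots,N$. The vector $(V_i^{(k)})_{1\le i\le N}$ depends on at most $2N$ of the
$\eta_{j,k}$. It equals zero with probability at least $(1-1/N)^{2N}\ge1/16$, and it
equals each of the distinct vectors $\pm y_j$ with probability at least $1/(32N)$. If
$|G(x)-z|\ge k^2/8$, we use the first of these events. Otherwise we use the appropriate
sign for each of the $N-m+1\ge N/2$ values of $j$. In either case
\[
P\{|(N/h)^{1/2}\hat C_N-z|\ge k^2/8\}\ge1/64 .
\]
This holds for all real $z$ and all large $k$, which proves the claim.
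\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
Constants may now depend on the $\Psi_j$ and on the law of $\eps_0$. For sufficiency
take $U_0^{(j)}=\Psi_j\eps_{-j}$ and $m_j=1$. Then
$\tau_N(U_0^{(j)},1)\le\|\Psi_j\|_{\rm op}\,\tau_N(\eps_0,1)$. Splitting $\eps_0$ at
$\|\eps_0\|=(Nh)^{1/4}$ gives $\tau_N(\eps_0,1)\le\omega_N^{1/4}+\omega_N^{1/2}$, where
$\omega_N$ is the expectation in \eqref{lind-lin}. So Theorem \ref{t:lind} applies.

For necessity assume \eqref{clt}. Define operators
$\mathcal A_{lk}=\sum_{a,b}w_{l+a,k+b}\Psi_a\otimes\Psi_b$ on $H\otimes H$. For centered
iid pairs $(e_l,e_l')$ in $H\times H$ and iid $\xi_l$ in $H\otimes H$, put
\[
R_N(e,e')=(Nh)^{-1/2}\sum_{l\ne k}\mathcal A_{lk}(e_l\otimes e_k'),\qquad
\Delta_N(\xi)=(Nh)^{-1/2}\sum_l\mathcal A_{ll}(\xi_l-E\xi_l).
\]
Minkowski's inequality in $(a,b)$ and orthogonality give
\begin{equation}\label{off}
\|R_N(e,e')\|_2\lesssim\|e_0\|_2\|e_0'\|_2,\qquad
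\|\Delta_N(\xi)\|_2\lesssim h^{-1/2}\|\xi_0\|_2 .
\end{equation}
From now on $\xi_l=\eps_l\otimes\eps_l$ and $\Delta_N=\Delta_N(\xi)$. By \eqref{clt} and
\eqref{mean}, $R_N(\eps,\eps)+\Delta_N=(Nh)^{-1/2}Q^\circ(X,X)$ converges to $\Gamma$ in
$\W$.

We first show that $E\|\Delta_N\|\to0$. Take $T$ with $P\{\|\eps_0\|\le T\}>0$. Whenever
$\|\eps_l\|>T$, replace $\eps_l$ by an independent draw from the law of $\eps_0$ given
$\|\eps_0\|\le T$. Center the resulting variables and call them $e_l^T$. They are iid,
bounded and independent of the sequence $\xi_l^T=\xi_l1\{\|\eps_l\|>T\}$, and
$\|\eps_0-e_0^T\|_2\to0$ as $T\to\infty$. By the sufficiency part and \eqref{off},
$R_N(e^T,e^T)$ converges in $\W$ to a Gaussian element $\Gamma^T$. By \eqref{gauss},
$\W(\Gamma^T,\Gamma)\to0$ as $T\to\infty$. Also, by \eqref{off},
\[
\sup_N\|R_N(\eps,\eps)-R_N(e^T,e^T)\|_2\lesssim\|\eps_0-e_0^T\|_2,\qquad
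\lim_{N\to\infty}\|\Delta_N-\Delta_N(\xi^T)\|_2=0 .
\]
Hence $R_N(\eps,\eps)\to\Gamma$ in $\W$. Being the difference of two sequences that
converge in $\W$, the sequence $\Delta_N$ is tight and has uniformly integrable norms.
Let $\varphi_Y(f)=E\exp(\mathrm i\la Y,f\ra)$. Since $R_N(e^T,e^T)$ and
$\Delta_N(\xi^T)$ are independent,
\[
\limsup_{N\to\infty}|\varphi_\Gamma(f)-\varphi_{\Gamma^T}(f)\varphi_{\Delta_N}(f)|
\lesssim\|f\|\,\|\eps_0-e_0^T\|_2 .
\]
Letting $T\to\infty$ and using $\varphi_\Gamma(f)\neq0$, we get
$\varphi_{\Delta_N}(f)\to1$ for every $f$. Tightness and uniform integrability now give
$E\|\Delta_N\|\to0$.

By dominated convergence, $\mathcal A_{ll}\to\Psi\otimes\Psi$ in operator norm,
uniformly for $N/3\le l\le2N/3$. The limit has a bounded inverse. So the lower bound in
\eqref{burk} for independent summands and $q=1$ yields, for large $N$,
\[
E\Big(\sum_{N/3\le l\le2N/3}\|\eps_l\|^4\Big)^{1/2}
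\lesssim(Nh)^{1/2}E\|\Delta_N\|+N^{1/2}=o((Nh)^{1/2}).
\]
Put $y_l=\|\eps_l\|^2/(Nh)^{1/2}$. By subadditivity, $E(\sum_{l=1}^Ny_l^2)^{1/2}\to0$.
Then $(Ee^{-y_1^2})^N\to1$, and so $NE\min(y_1^2,1)\to0$. In particular
$P\{y_1\le1\}^{N-1}\to1$. Considering the event that exactly one $y_l$ exceeds $1$, we
also find
\[
NE[y_11\{y_1>1\}]\;P\{y_1\le1\}^{N-1}\le E\max_{l\le N}y_l\to0 .
\]
Therefore $NE\min(y_1^2,y_1)\to0$, which is \eqref{lind-lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bias}]
By \eqref{mean},
$E\hat C_N=\sum_{|\ell|<N}(1-|\ell|/N)K(\ell/h)\gamma_\ell+O(h/N)$. This sum differs from
$\sum_\ell K(\ell/h)\gamma_\ell$ by at most
$\sup|K|\sum_\ell\min(1,|\ell|/N)\|\gamma_\ell\|=O(N^{-\min(q,1)})$. Both errors are
$o((h/N)^{1/2})$, because $h^{-q}=O((h/N)^{1/2})$ and $h/N\to0$. The function
$(K(u)-1)/|u|^q$ is bounded, so $h^q\sum_\ell(K(\ell/h)-1)\gamma_\ell\to F$ by dominated
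convergence. Thus $(N/h)^{1/2}(E\hat C_N-C)\to aF$, and \eqref{clt} completes the proof.
\end{proof}

It remains to justify Remark \ref{r:vd}. The following argument is that of Stechkin's
lemma on best $m$--term approximation.

\begin{lemma}\label{l:phys}
If $p\ge2$, $\alpha\ge1/2$, $X_0\in L^p$ and
$\sum_j(1+|j|)^{\alpha-1/2}\delta_p(j)<\infty$, then \eqref{dep} holds.
\end{lemma}

\begin{proof}
Let $\delta_1^*\ge\delta_2^*\ge\cdots$ be the decreasing rearrangement of the
$\delta_p(j)$. Then $\sum_kk^{\alpha-1/2}\delta_k^*<\infty$. Let $A$ index the $m$
largest coefficients. Starting from $E(X_0|\eps_j,j\in A)$, reveal the other innovations
one at a time. The martingale difference produced by $\eps_j$ is a conditional
expectation of $X_0-E(X_0|\eps_i,i\ne j)$, so its $L^p$ norm is at most $\delta_p(j)$.
By \eqref{burk} and Minkowski's inequality,
$d_p(m)\lesssim(\sum_{k>m}(\delta_k^*)^2)^{1/2}$. Hence
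\[
\sum_r2^{r\alpha}d_p(2^r)\lesssim\sum_r2^{r\alpha}\sum_{s\ge r}2^{s/2}\delta^*_{2^s}
\lesssim\sum_s2^{s(\alpha+1/2)}\delta^*_{2^s}\lesssim\sum_kk^{\alpha-1/2}\delta_k^*.
\qedhere
\]
\end{proof}

\begin{remark}\label{r:kernel}
For $p=4$, Theorem \ref{t:sharp}(i) holds for every even bounded $K$ that is Riemann
integrable on compact intervals and is dominated by a square integrable nonincreasing
function of $|u|$. Indeed, \eqref{three} is valid for arbitrary weights, and Lemma
\ref{l:read} gives $\|Y_j\|_4\lesssim(m\sum_iw_{ij}^2)^{1/2}\|U_0\|_4$. Taking $q=2$ in
\eqref{three} we get the following analogue of the inequality of Whittle (1960):
\[
\|Q^\circ(U,V)\|_2\lesssim\Big(mm'\sum_{i,j}w_{ij}^2\Big)^{1/2}\|U_0\|_4\|V_0\|_4 .
\]
Together with \eqref{summ} and \eqref{center}, this shows that
$NE\|Z_N\|=O((\sum w_{ij}^2)^{1/2})$ for all symmetric weights. Choose an even step
function $K_\eta$ with compact support such that
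$\lim_Nh^{-1}\sum_\ell(K-K_\eta)^2(\ell/h)=\int(K-K_\eta)^2<\eta$. Apply the last bound
to $K-K_\eta$, and apply Theorem \ref{t:sharp}(i) to $K_\eta$; its proof does not use the
behavior of the kernel at zero. Then let $\eta\to0$.
\end{remark}

\subsection{Proof of Theorem \ref{t:pca}}\label{ss:pca}

Let $\Xi_N=\hat C_N-C$. By Theorem \ref{t:bias}, $\|\Xi_N\|=O_P((h/N)^{1/2})$. For
$\ell\le d$ the eigenvalue $\lambda_\ell$ is simple and isolated, so first order
perturbation theory for self-adjoint operators (Kato (1995), Chapters II and VII) gives
\begin{align*}
\hat\lambda_\ell-\lambda_\ell&=\la\Xi_N,v_\ell\otimes v_\ell\ra+O_P(\|\Xi_N\|^2),\\
\hat v_\ell-v_\ell&=\sum_{k\ne\ell}
\frac{\la\Xi_N,v_\ell\otimes v_k\ra}{\lambda_\ell-\lambda_k}\,v_k+O_P(\|\Xi_N\|^2).
\end{align*}
The leading terms are bounded linear functions of $\Xi_N$, and $(N/h)^{1/2}\Xi_N$
converges in distribution to $\Gamma+aF$. By \eqref{cov}, the variables
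$\la\Gamma,v_\ell\otimes v_k\ra$ are symmetric in $(\ell,k)$ and independent for
$\ell\le k$. Their variance is $\kappa\lambda_\ell\lambda_k$ if $\ell\ne k$, and
$2\kappa\lambda_\ell^2$ if $\ell=k$. The continuous mapping theorem completes the proof.
\qed

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt}
\item Berkes, I., Horv\'ath, L. and Rice, G. (2016). On the asymptotic normality of kernel
estimators of the long run covariance of functional time series. \emph{J. Multivariate
Anal.} 144, 150--175. arXiv:1503.00741.
\item Bhansali, R.J., Giraitis, L. and Kokoszka, P.S. (2007). Approximations and limit
theory for quadratic forms of linear processes. \emph{Stochastic Process. Appl.} 117,
71--95.
\item Brillinger, D.R. (2001). \emph{Time Series: Data Analysis and Theory}. SIAM.
\item Dauxois, J., Pousse, A. and Romain, Y. (1982). Asymptotic theory for the principal
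component analysis of a vector random function. \emph{J. Multivariate Anal.} 12, 136--154.
\item van Delft, A. (2020). A note on quadratic forms of stationary functional time series
under mild conditions. \emph{Stochastic Process. Appl.} 130, 4206--4251. arXiv:1905.13186.
\item Finner, H. (1992). A generalization of H\"older's inequality and some probability
inequalities. \emph{Ann. Probab.} 20, 1893--1901.
\item Gavinsky, D., Lovett, S., Saks, M. and Srinivasan, S. (2015). A tail bound for
read-$k$ families of functions. \emph{Random Structures Algorithms} 47, 99--108.
\item Giraitis, L., Taniguchi, M. and Taqqu, M.S. (2017). Asymptotic normality of quadratic
forms of martingale differences. \emph{Stat. Inference Stoch. Process.} 20, 315--327.
\item Hannan, E.J. (1973). Central limit theorems for time series regression. \emph{Z.
Wahrsch. Verw. Gebiete} 26, 157--170.
\item H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. \emph{Ann.
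Statist.} 38, 1845--1884.
\item Horv\'ath, L., Kokoszka, P. and Reeder, R. (2013). Estimation of the mean of
functional time series and a two-sample problem. \emph{J. R. Stat. Soc. B} 75, 103--122.
\item Hyt\"onen, T., van Neerven, J., Veraar, M. and Weis, L. (2016). \emph{Analysis in
Banach Spaces, Volume I}. Springer.
\item Kato, T. (1995). \emph{Perturbation Theory for Linear Operators}. Springer.
\item Liu, W. and Wu, W.B. (2010). Asymptotics of spectral density estimates.
\emph{Econometric Theory} 26, 1218--1245.
\item Marinelli, C. and R\"ockner, M. (2016). On the maximal inequalities of Burkholder,
Davis and Gundy. \emph{Expo. Math.} 34, 1--26.
\item Panaretos, V.M. and Tavakoli, S. (2013). Fourier analysis of stationary time series
in function space. \emph{Ann. Statist.} 41, 568--603.
\item Parzen, E. (1957). On consistent estimates of the spectrum of a stationary time
series. \emph{Ann. Math. Statist.} 28, 329--348.
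\item Rosenblatt, M. (1984). Asymptotic normality, strong mixing and spectral density
estimates. \emph{Ann. Probab.} 12, 1167--1180.
\item Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.
\item Whittle, P. (1960). Bounds for the moments of linear and quadratic forms in
independent variables. \emph{Theory Probab. Appl.} 5, 302--305.
\item Wu, W.B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc.
Natl. Acad. Sci. USA} 102, 14150--14154.
\end{list}}

\end{document}
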